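# Decoding hypergraph product codes up to the hashing bound in linear time

Claude

*Autonomous unpublished manuscript*

## Abstract

Small-Set-Flip (SSF) decodes hypergraph product codes in linear time, but its guarantees require very weak noise. Stambler, Krishna and Beverland found numerically that many of its stopping failures can be repaired by decoding along the lines of the product. We show that line decoding and SSF together can reach the hashing bound. For every Pauli channel and every rate below that bound, we construct hypergraph product LDPC codes with a deterministic decoder that runs in worst-case linear time. On $N$ qubits, logical and stopping failures together have probability $\exp(-\Omega(\sqrt N))$. The first stage, Sweep-Along-Lines (SAL), removes almost all of the noise, and SSF removes the rest. The result is asymptotic, and its constants are large.

## 1 Motivation and main results

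The hypergraph product (HGP) turns two classical LDPC codes into a quantum LDPC code, which can have constant rate [2]. Its best-known decoder is SSF [3], which has a threshold when the factors are strong expanders [4]. Outside that guarantee, SSF may stop with a nonzero syndrome.

Stambler, Krishna and Beverland [1] observed that such syndromes usually lie on a few lines of the product. Their Projection-Along-a-Line (PAL) decoder runs a classical decoder on each of those lines. At 1% noise it lowered the simulated logical error rate by one to two orders of magnitude. It has no performance guarantee, and each line costs $O(N^{3/2})$ time.

We ask how much noise an HGP code can tolerate when its decoder must be efficient. The benchmark is the hashing bound $1-H(\mathcal N)$, where $H(\mathcal N)$ is the entropy of the single-qubit Pauli error. Random stabilizer codes reach this rate by exhaustive search.

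**Theorem 1.** *Let $\mathcal N$ be a Pauli channel and let $0<R<1-H(\mathcal N)$. There are an infinite family of LDPC hypergraph product codes of rate at least $R$ and a deterministic decoder with the following properties on the code with $N$ qubits.*

1. *The decoder runs in time $O(N)$ on every syndrome.*
2. *If $\mathcal N$ acts independently on each qubit and the syndrome is measured perfectly, the probability of a logical or stopping failure is $\exp(-\Omega(\sqrt N))$.*

*The stabilizer weights and the implied constants depend only on $\mathcal N$ and $R$.*

The noise model of [1] has independent $X$ and $Z$ flips. At the rate $1/25$ of the $(3,4)$ codes studied there, Theorem 1 tolerates a flip probability of 10.3%. At small positive rate, it tolerates 18.9% depolarizing noise. For depolarizing noise the exponent $\sqrt N$ is optimal, since an HGP code has a logical operator of weight at most $\sqrt N$.

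We design the two classical factors together with the decoder. The theorem therefore does not apply to the particular small codes of [1]. We report no simulations.

**Related work.** The proven threshold of SSF is a very small constant [4]. A recent decoder finds minimum-weight corrections for any quantum LDPC code in linear expected time, again for sufficiently weak noise [5]. Combining belief propagation with SSF gives a numerical threshold of about 7.5% for $(3,4)$ codes [6]. Reductions to rows and columns are known for erasures [7] and for $O(\sqrt N)$ adversarial errors [8, 9]. Other quantum LDPC families approach the hashing bound, provably [10] or numerically [11]. We know of no earlier efficient decoder for HGP codes that is proved to approach it. That decoder is the contribution of this paper.

The proof borrows concatenation from Forney [12] and geometrically growing layers from Spielman [13]. A decoding wave started from a seed is the mechanism of spatial coupling [14]. We also use the maximal-subobject argument of Harder and Narasimhan [15], the capacity theorem for Reed–Muller codes [16], and the analysis of SSF in [3, 4].

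Section 2 fixes notation. Section 3 gives the codes and the decoder, and deduces Theorem 1 from lemmas proved in the appendices.

## 2 Background and notation

### 2.1 Error correction

All matrices are over $\mathbb F_2$. Write a single-qubit error as $(\xi,\zeta)\in\mathbb F_2^2$, its $X$ and $Z$ parts. Put
$$h_X=H(\xi),\qquad h_Z=H(\zeta\mid\xi),$$
so that $h_X+h_Z=H(\mathcal N)<1$. Neither $\xi$ nor $\zeta$ is uniform. After absorbing a known Pauli operator, each equals 1 with probability at most some $p\in(0,1/2)$. Fix $\varepsilon>0$ with $p<\frac12-6\varepsilon$.

Two errors are *equivalent* if they differ by a stabilizer. A decoder succeeds if its output is equivalent to the error.

### 2.2 Hypergraph product codes

Let $H_1,H_2$ be parity-check matrices. A $Z$ error on $\mathrm{HGP}(H_1,H_2)$ is a pair of matrices $(A,B)$. The matrix $A$ is indexed by pairs of bits (VV qubits), and $B$ by pairs of checks (CC qubits). The syndrome is
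$$S=H_1A+BH_2,\tag{1}$$
and the $Z$ stabilizers are the pairs $(MH_2,H_1M)$. After transposition, $X$ errors obey the same formulas with the factors exchanged.

If $H_i$ has $r_i$ checks per bit, the rate is at least $(1-r_1)(1-r_2)/(1+r_1r_2)$. Fix dyadic rationals $r_1,r_2\in(0,1)$ with
$$\frac{r_1}{1+r_1r_2}>h_Z,\qquad \frac{r_2}{1+r_1r_2}>h_X,\qquad \frac{(1-r_1)(1-r_2)}{1+r_1r_2}>R.\tag{2}$$
To find them, choose $z>h_Z$ and $x>h_X$ with $x+z<1-R$. The polynomial $xzu^2-u+1$ changes sign between $u=1$ and $u=1/\max(x,z)$. At its root there, $r_1=zu$ and $r_2=xu$ make the three fractions equal to $z$, $x$ and $1-x-z$. A small perturbation makes $r_1,r_2$ dyadic.

### 2.3 Reed–Muller codes

The binary Reed–Muller (RM) codes of length $\ell=2^m$ are nested and closed under duality. Consecutive rates differ by $o(1)$. We use the following theorem.

**Fact** (Abbe and Sandon [16, Theorem 1]). *On a binary memoryless symmetric channel, a sequence of RM codes whose rates have limit superior below capacity has block error probability $2^{-2^{\Omega(\sqrt m)}}$.*

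In particular, this probability is $\ell^{-\omega(1)}$.

### 2.4 Sparse random sets

The construction has an inner size $\ell$ and an outer size $n$. We take $\ell$ large, fix it, and then let $n\to\infty$.

A random set $\mathcal B$ is *$q$-sparse* if there is $\gamma>0$, independent of $n$, such that
$$\Pr[\mathcal S\subseteq\mathcal B]\le q^{|\mathcal S|}\quad\text{whenever }|\mathcal S|\le\gamma n .$$
This is local stochastic noise, restricted to sets of size at most $\gamma n$.

**Lemma 2.** *Let $q\le1$, and let $j,f,d$ be independent of $n$.*

*(a) A union of $j$ sets, each $q$-sparse, is $jq^{1/j}$-sparse.*

*(b) Suppose each output has at most $f$ inputs and each input feeds at most $d$ outputs. The set of outputs with at least $t$ inputs in a $q$-sparse set is $2^fq^{t/d}$-sparse. For $t=1$ it is $fq^{1/d}$-sparse.*

*Proof.* For (a), assign each element of $\mathcal S$ to a set containing it. There are $j^{|\mathcal S|}$ assignments, and in each of them some set receives at least $|\mathcal S|/j$ elements. For (b), choose $\lceil t\rceil$ inputs for each element of $\mathcal S$. Each choice contains at least $t|\mathcal S|/d$ distinct inputs. ∎

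Neither part assumes independence.

## 3 Decoding up to the hashing bound

### 3.1 Understanding the obstruction

Classically, one decodes short inner blocks by exhaustive search and repairs the failed blocks with a few outer checks. In a product, a pair of inner blocks forms a small HGP code, which we call a *cell*. Each outer check also creates new CC qubits. By (1), their errors enter the syndromes of the cells and mask them. These errors must be learned before the cells can be decoded.

They can be learned by a majority vote on raw syndromes, but the number of votes needed is exponential in the cell size. We can afford this only for a tiny fraction of the outer checks, which we call *seeds*.

For the other outer checks, we add inner checks to them. This row operation preserves the classical code, but it writes a copy of the unknown CC error into other cells. Decoding those cells reveals the error and unmasks twice as many new cells. Repeating this step sweeps across the whole line.

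### 3.2 The codes

**Inner code.** Each cell must recover its error exactly, even when some CC entries have been overwritten.

**Lemma 3.** *There is $\tau>0$ such that the following holds for all large $\ell=2^m$. Put $n_1=\ell$ and $n_2=\ell^5$. There are full-row-rank matrices $K_i\in\mathbb F_2^{m_i\times n_i}$ with $m_i/n_i=r_i+o(1)$, sets $\Pi_i$ of $(\tau+o(1))n_i$ rows of $K_i$, and two decoders for $\mathrm{HGP}(K_1,K_2)$. Outside an event of probability $\ell^{-\omega(1)}$, determined by the noise on this code, both of the following hold.*

- *Let $(A,B)$ be the $Z$ error, and let $B^\circ$ be any matrix that agrees with $B$ outside the columns $\Pi_2$. Given $K_1A+B^\circ K_2$ and the $X$ error, the first decoder outputs $(A,B^\circ)$.*
- *The second decoder does the same for the $X$ error, with the factors exchanged and without side information.*

The proof is in Appendix A.

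Put $k_i=n_i-m_i$, and let $E_i$ be the restriction to an information set of $\ker K_i$. Define $J_i$ and $K_i^+$ by inverting the square matrix with row blocks $E_i$ and $K_i$. Dropping the index,
$$EJ=I,\quad KJ=0,\quad EK^+=0,\quad KK^+=I,\quad JE+K^+K=I.\tag{3}$$

**Outer graph.** Set
$$g=\ell^7,\qquad L=40g,\qquad T=\big\lceil L\ell\,(1-2p)^{-2(\ell^6+1)}\big\rceil,\qquad \Lambda=\lceil\log_2T\rceil .$$
For large $\ell$ we have $gT\le2^L$.

**Lemma 4.** *There is $\gamma>0$ such that the following holds for every large $n$ divisible by $L$. A set of $n$ blocks has 20 partitions into parts of size $L$, called nodes, and one partition into parts of size $g$, called groups, with these properties for all nonempty sets of size at most $\gamma n$.*

*(G1) If $U$ is a set of nodes and groups, at most $2|U|$ blocks lie in two or more members of $U$.*

*(G2) Every set of blocks has a member at least 16 of whose nodes contain no other member. Every set of nodes has a member at least $0.8L$ of whose blocks lie in no other member.*

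The proof is in Appendix B. Let $G$ be the node–block incidence matrix.

Take layers $j=0,\dots,\Lambda$, where layer $j$ consists of $2^j$ disjoint copies of this structure. Let $\widehat G$ be the direct sum of all these copies of $G$.

In factor $i$, each block carries $n_i$ bits and the $m_i$ inner checks $K_i$. Each node carries $k_i$ outer checks. From now on $K_i,E_i,J_i,K_i^+$ also denote their block-diagonal extensions, and $G_i=\widehat G\otimes I_{k_i}$. Define
$$H_i^\circ=\begin{pmatrix}K_i\\ G_iE_i\end{pmatrix}.$$

**Row operations.** Choose disjoint sets $\Pi_i^0,\Pi_i^1\subseteq\Pi_i$, each of size $\pi_i=\lfloor|\Pi_i|/2\rfloor$. Let $\Phi_i$ be a $k_i\times g\pi_i$ generator matrix of relative distance at least $1/3$. It exists by the Gilbert–Varshamov bound, since its rate tends to zero.

We define a matrix $P_i$ whose rows are outer checks and whose columns are inner checks.

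- Layer $j\ge1$ has as many nodes as layer $j-1$ has groups. Match them. The rows of a node equal $\Phi_i$ on the positions $\Pi_i^1$ of the blocks in its group.
- The nodes of layer 0 are the *seeds*. Give each seed $T$ groups, with no group given to two seeds. This is possible because $2^\Lambda\ge T$. The rows of a seed equal $\Phi_i$ on the positions $\Pi_i^0$ of each of its groups.

All other entries are zero. The blocks in a node's groups are its *hosts*. A block hosts at most one seed and at most one other node. Finally, put
$$Q_i=\begin{pmatrix}I&0\\P_i&I\end{pmatrix}=Q_i^{-1},\qquad H_i=Q_iH_i^\circ .$$

Our code is $\mathrm{HGP}(H_1,H_2)$. The rows of $H_i$ have weight at most $L+gTn_i$, and its columns have weight at most $m_i+20+2k_i$. These bounds are independent of $n$, so the family is LDPC. The number of checks per bit is $(m_i+20k_i/L)/n_i=r_i+o(1)$. By (2), the rate exceeds $R$ for large $\ell$. The length is $N=\Theta(n^2)$.

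### 3.3 SAL decoding algorithm

We describe the pass for $Z$ errors. The pass for $X$ errors runs first, with the factors exchanged.

Write $a,\alpha$ for blocks and nodes of factor 1, and $b,\beta$ for those of factor 2. The subscripts "in" and "out" select inner and outer checks. Put $S^\circ=Q_1S$ and $B^\circ=Q_1BQ_2$. Then
$$S^\circ=H_1^\circ A+B^\circ H_2^\circ,$$
and
$$B^\circ_{\rm in,in}=B_{\rm in,in}+B_{\rm in,out}P_2,\qquad B^\circ_{\rm in,out}=B_{\rm in,out},\qquad B^\circ_{\rm out,out}=B_{\rm out,out}+P_1B_{\rm in,out}.\tag{4}$$
The syndrome of the cell $(a,b)$ is
$$S^\circ_{ab}=K_1A_{ab}+B^\circ_{ab}K_2+\sum_{\beta\ni b}B_{a\beta}E_2.\tag{5}$$
The last sum is the mask described in Section 3.1.

By (4), $B^\circ_{ab}$ differs from $B_{ab}$ only in the columns $\Pi_2$. Across the hosts of $\beta$, the difference on the positions assigned to $\beta$ is $B_{a\beta}\Phi_2$. It is repeated $T$ times if $\beta$ is a seed.

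**Algorithm 1 (SAL).** Process each block $a$ separately, along its line of cells $(a,b)$.

1. For each seed $\beta$, read the columns $\Pi_2^0$ of $S^\circ_{ab}K_2^+$ over its hosts $b$. By (3) and (5), these are $T$ noisy copies of $B_{a\beta}\Phi_2$. Take their entrywise majority. Decode each row to a nearest codeword to obtain $\hat B_{a\beta}$.
2. For $j=0,\dots,\Lambda$, do the following.
   - For each block $b$ in layer $j$, apply the decoder of Lemma 3 to $S^\circ_{ab}+\sum_{\beta\ni b}\hat B_{a\beta}E_2$. Call the output $(\hat A_{ab},\hat B^\circ_{ab})$.
   - If $j<\Lambda$, take each node $\beta$ in layer $j+1$ and read the columns $\Pi_2^1$ of $\hat B^\circ_{ab}$ over its hosts. Decode each row to a nearest codeword to obtain $\hat B_{a\beta}$.
3. In the $X$ pass only, prepare side information. Estimate each seed a second time, from the columns $\Pi_2^0$ of $\hat B^\circ_{ab}$, using a nearest codeword of the $T$-fold repeated code. Use these second estimates and the non-seed estimates to remove the term $B_{\rm in,out}P_2$ in (4). The resulting estimate of the $X$ error in each cell goes to the inner decoder of the $Z$ pass.

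The remaining problem lives on the *outer code* $\mathrm{HGP}(G_1,G_2)$. Define the outer error
$$x=E_1AJ_2,\qquad y=B^\circ_{\rm out,out}.$$
Its syndrome is known, because (3) gives
$$\sigma:=S^\circ_{\rm out}J_2=G_1x+yG_2 .$$

**Lemma 5.** *Given $S$ and an outer error equivalent to $(x,y)$, one can compute an error equivalent to $(A,B)$ in time $O(N)$.*

The proof is in Appendix E. The outer code is a direct sum of copies of $\mathrm{HGP}(G,G)$, and the number of copies is independent of $n$.

**Algorithm 2 (SAL+SSF).** Run these steps for $X$ errors and then for $Z$ errors.

1. Run SAL. Apply the outer correction $(E_1\hat AJ_2,\;P_1\hat B_{\rm in,out})$ and update $\sigma$.
2. Simultaneously flip every outer CC qubit for which more than half of its $L$ checks are unsatisfied. Do this twice.
3. Run SSF in the following form. While some nonempty subset $F$ of an outer generator lowers the syndrome weight by at least $2|F|$, flip it.
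4. If the syndrome is nonzero, declare a stopping failure. Otherwise lift the total outer correction using Lemma 5.

**Time complexity.** SAL performs $O(N)$ operations on objects whose size is independent of $n$. Steps 1 and 2 of Algorithm 2 otherwise use only products with sparse matrices. In Step 3, keep a list of the generators that admit a flip. Each flip lowers the syndrome weight and changes $O(1)$ list entries. The total time is $O(N)$ on every input.

### 3.4 Performance guarantee

As $\ell\to\infty$, call a random set *rare* if it is $\ell^{-\omega(1)}$-sparse. Call it *very rare* if it is $\ell^{-\omega(L)}$-sparse. By Lemma 2(a), both properties survive unions of an absolutely bounded number of sets.

**Lemma 6.** *In both passes of SAL, the cells with $(\hat A_{ab},\hat B^\circ_{ab})\ne(A_{ab},B^\circ_{ab})$ form a rare set. The pairs with $\hat B_{a\beta}\ne B_{a\beta}$ form a very rare set.*

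**Lemma 7.** *For sufficiently large fixed $\ell$, Steps 1–3 of Algorithm 2 produce a correction equivalent to $(x,y)$ with probability $1-e^{-\Omega(n)}$.*

These are proved in Appendices C and D.

*Proof of Theorem 1.* Fix $\ell$ large enough for the rate bound and for Lemma 7. Section 3.2 gives the rate and the LDPC property, and Section 3.3 gives the running time. By Lemmas 5 and 7, each pass succeeds with probability $1-e^{-\Omega(n)}$. Finally, $n=\Theta(\sqrt N)$. ∎

## 4 Conclusions and future work

HGP codes can reach the hashing bound with bounded stabilizer weight and linear-time decoding. As in [1], the decoder combines work along lines with SSF. Here the lines come first, and they leave an error on which SSF stops with exponentially small probability.

The stabilizer weights and running-time constants are far too large for practice. It remains open whether ordinary low-degree factors admit an efficient decoder that attains their optimal threshold. Noisy syndrome measurements are also outside our result.

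## References

1. L. Stambler, A. Krishna, M. E. Beverland. Addressing stopping failures for small set flip decoding of hypergraph product codes. arXiv:2311.00877.
2. J.-P. Tillich, G. Zémor. Quantum LDPC codes with positive rate and minimum distance proportional to the square root of the blocklength. *IEEE Trans. Inf. Theory* 60, 2014.
3. A. Leverrier, J.-P. Tillich, G. Zémor. Quantum expander codes. FOCS 2015.
4. O. Fawzi, A. Grospellier, A. Leverrier. Efficient decoding of random errors for quantum expander codes. STOC 2018.
5. Minimum-weight decoding of general qLDPC codes with linear expected sequential time and logarithmic expected parallel time. arXiv:2612.37329.
6. A. Grospellier, L. Grouès, A. Krishna, A. Leverrier. Combining hard and soft decoders for hypergraph product codes. *Quantum* 5, 2021.
7. N. Connolly, V. Londe, A. Leverrier, N. Delfosse. Fast erasure decoder for hypergraph product codes. *Quantum* 8, 2024.
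8. A. O. Quintavalle, E. T. Campbell. ReShape: a decoder for hypergraph product codes. arXiv:2105.02370.
9. D. Ostrev. The Find Rows and Columns and Decode algorithm for quantum expander codes. arXiv:2608.27211.
10. T. Mittal, S. Srivastava, M. Tulsiani, M. Wootters. Random quantum LDPC codes approaching the Gilbert–Varshamov bound. arXiv:2610.02648.
11. D. Komoto, K. Kasai. Quantum error correction near the coding theoretical bound. arXiv:2412.21171.
12. G. D. Forney. *Concatenated Codes*. MIT Press, 1966.
13. D. A. Spielman. Linear-time encodable and decodable error-correcting codes. *IEEE Trans. Inf. Theory* 42, 1996.
14. S. Kudekar, T. Richardson, R. Urbanke. Threshold saturation via spatial coupling. *IEEE Trans. Inf. Theory* 57, 2011.
15. G. Harder, M. S. Narasimhan. On the cohomology groups of moduli spaces of vector bundles on curves. *Math. Ann.* 212, 1975.
16. E. Abbe, C. Sandon. A proof that Reed–Muller codes achieve Shannon capacity on symmetric channels. FOCS 2023; arXiv:2304.02509.
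17. P. Delsarte. On cyclic codes that are invariant under the general linear group. *IEEE Trans. Inf. Theory* 16, 1970.

## Appendix A. Proof of Lemma 3

We take $K_1$ to generate an RM code and $K_2$ to be random. Random coding requires one entropy inequality for every subspace of $\mathbb F_2^\ell$. Symmetry reduces these to inequalities for RM subspaces.

### A.1 Reduction to Reed–Muller subspaces

The following classical fact goes back to Delsarte [17].

**Claim 8.** *A nonzero subspace $W$ of functions $\mathbb F_2^m\to\mathbb F_2$ that is invariant under the affine group is an RM code.*

*Proof.* We induct on the largest degree $i$ in $W$. The case $i=0$ is immediate.

Translations show that $W$ is closed under the derivatives $\partial_j$. So its elements of degree below $i$ form an invariant subspace of degree $i-1$. By induction, this subspace contains all polynomials of degree below $i$.

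The substitution $x_j\mapsto x_j+x_k$ shows that $W$ is closed under $x_k\partial_j$. Modulo lower degrees, $x_j\partial_kx_k\partial_j$ fixes the degree-$i$ monomials that contain $x_j$ but not $x_k$, and kills the others. A product of these operators isolates one degree-$i$ monomial in $W$. Permuting variables gives all of them. ∎

Call $\varphi$ *supermodular* if
$$\varphi(W+W')+\varphi(W\cap W')\ge\varphi(W)+\varphi(W').$$
Suppose $\varphi$ is supermodular and affine-invariant on the subspaces containing a fixed RM code. Its maximizers are closed under sums, so there is a unique largest one. That maximizer is invariant. By Claim 8, **$\varphi$ attains its maximum at an RM code**.

Let $e\in\mathbb F_2^\ell$ have independent, identically distributed coordinates, each with its own side information and conditional entropy $h<1$. We condition on the side information throughout. Define
$$F(W)=H(e\mid e+W).$$
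This function has four properties.

- It is invariant under coordinate permutations.
- It is supermodular. The pair of cosets $e+W$, $e+W'$ is equivalent to $e+(W\cap W')$, and each determines $e+(W+W')$. Submodularity of entropy now applies.
- $F(W)\le h\dim W$, since an information set of $W$ determines $e$ within its coset.
- $0\le F(W')-F(W)\le\dim W'-\dim W$ when $W\subseteq W'$.

Recovering $e$ from $e+W$ is the same as decoding $W$ on a symmetric channel of capacity $1-h$. Fix a small $\lambda>0$, and take an RM code $W_*$ whose rate lies between $1-h-\lambda$ and $1-h-\lambda/2$. The Abbe–Sandon theorem and Fano's inequality give $F(W_*)=o(1)$. RM codes are nested, so every RM code $W$ satisfies
$$F(W)\le\max\{0,\ \dim W-(1-h-\lambda)\ell\}+o(1).\tag{6}$$

### A.2 A random coding claim

**Claim 9.** *Let $a_1,\dots,a_s,b_1,\dots,b_t$ be vectors in a binary space of dimension at most $\ell$, with $s,t\le n_2$. Some of the $a_j$ are arbitrary. The remaining vectors, with their side information, are independent, and each is a linear function of the noise on at most $\ell$ qubits. Define*
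$$\Sigma(W)=\sum_jH(a_j\mid a_j+W)+\sum_kH(b_k\mid b_k+W),$$
*counting $\dim W$ for each arbitrary vector. Suppose that, for a fixed $\delta>0$ and every $W\neq0$,*
$$\Sigma(W)\le t\dim W-\delta n_2 .$$
*If $K$ is a uniformly random $s\times t$ matrix, then $(a,b)$ can be recovered from $b+aK$ outside an event of probability $2^{-\Omega(\ell^3)}$. This event does not depend on the arbitrary vectors.*

*Proof.* Call a sequence $a$ *typical* if, for every $W$, the sum of $-\log_2\Pr[a_j\mid a_j+W]$ over its non-arbitrary entries exceeds its mean by at most $\delta n_2/4$. Define typicality of $b$ in the same way. The decoder searches for a typical pair consistent with the observation.

Each summand lies in $[0,O(\ell)]$, and there are at most $2^{\ell^2}$ subspaces. By Hoeffding's inequality, the true pair is typical except with probability $2^{\ell^2}e^{-\Omega(n_2/\ell^2)}=2^{-\Omega(\ell^3)}$.

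Consider a competitor $(a',b')$ for which the vectors $a'_j-a_j$ span $W\ne0$. It lies in the coset $(a+W^s,\,b+W^t)$. That coset contains at most $2^{\Sigma(W)+\delta n_2/2}$ typical pairs, because their conditional probabilities sum to at most one.

For a fixed competitor, $(a'-a)K$ is uniform on $W^t$. It therefore equals $b'-b$ with probability $2^{-t\dim W}$. A union bound over competitors and subspaces gives $2^{\ell^2-\delta n_2/2}$.

Typicality places no constraint on the arbitrary entries. The existence of a competitor is therefore unaffected by their values. ∎

### A.3 The two decoders

Take $\lambda,\delta,\tau>0$ small compared with $r_1$, $r_2(1-h_X)$ and the slack in (2). Let $C_0\subset C$ be RM codes of rates $\tau+o(1)$ and $r_1+o(1)$. Let the rows of $K_1$ be a basis of $C$ that extends a basis of $C_0$. The rows spanning $C_0$ form $\Pi_1$.

Let $K_2$ be uniformly random with $m_2=r_2n_2$ rows, and let $\Pi_2$ be any $\lfloor\tau n_2\rfloor$ of them.

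**$Z$ errors.** Here $h=h_Z$. Put $D=\ker K_1$, an RM code, and $\theta=(h+2\lambda)/r_1$. We claim that
$$F(W)-F(D)\le\theta\,(\dim W-\dim D)\qquad\text{for all }W\supseteq D.\tag{7}$$
By Section A.1, it suffices to check RM codes $W\supsetneq D$. Put $w=\dim W-\dim D$, so that $1\le w\le m_1$. Since $(h+\lambda)\ell\le m_1$, inequality (6) gives
$$F(W)\le\max\{0,\ w-m_1+(h+\lambda)\ell\}+o(1)\le \frac{(h+\lambda)\ell}{m_1}\,w+o(1)\le\theta w .$$

Apply Claim 9 with $a$ the columns of $B^\circ$ and $b$ the columns of $K_1A$. The columns in $\Pi_2$ are arbitrary. A subspace of $\mathbb F_2^{m_1}$ of dimension $w$ pulls back to some $W\supseteq D$. By (7),
$$\Sigma\le n_2w\,(r_2h+\tau+\theta)\le n_2w(1-\delta).$$
The last step uses $r_2h+h/r_1<1$, which is the first inequality in (2).

We thus recover $B^\circ$ and $K_1A$. The code $D$ has rate $1-r_1+o(1)<1-h$. By the Abbe–Sandon theorem, all $\ell^5$ columns of $A$ can then be recovered except with probability $\ell^{-\omega(1)}$.

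**$X$ errors.** Here $h=h_X$, and the syndrome is $AK_2^{\mathsf T}+K_1^{\mathsf T}B^\circ$. Work modulo $C_0$, which removes the overwritten rows of $B^\circ$. On subspaces $W\supseteq C_0$, the function
$$\varphi(W)=F(W)+r_2h\dim(W\cap C)-(r_2-\delta)\dim W$$
is supermodular and affine-invariant. We claim that $\varphi(W)\le\varphi(C_0)$. Again it suffices to check RM codes $W\supsetneq C_0$. Put $w=\dim W-\dim C_0\ge1$.

If $\dim W\le(1-h-\lambda)\ell$, then (6) gives
$$\varphi(W)-\varphi(C_0)\le o(1)-\big(r_2(1-h)-\delta\big)w<0 .$$
Otherwise, (6) gives
$$\varphi(W)-\varphi(C_0)\le\dim W-(1-h-\lambda)\ell+r_2hm_1-(r_2-\delta)w+o(1).$$
The right side increases with $\dim W$. At $\dim W=\ell$ it is at most
$$\ell\,\big[h(1+r_1r_2)-r_2+\lambda+\delta+\tau+o(1)\big],$$
which is negative by (2). This proves the claim.

Apply Claim 9 to the columns of $A$ and of $K_1^{\mathsf T}B^\circ$, both modulo $C_0$. For any $W\supsetneq C_0$, again with $w=\dim W-\dim C_0$,
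$$\Sigma(W/C_0)\le n_2\big(F(W)-F(C_0)\big)+m_2h\big(\dim(W\cap C)-\dim C_0\big)\le(m_2-\delta n_2)w .$$
We thus recover every column of $A$ modulo $C_0$. Since $C_0$ has rate below $1-h$, we recover $A$ except with probability $\ell^{-\omega(1)}$. The syndrome then determines $B^\circ$, because $K_1$ has full row rank.

Finally, $K_2$ has full row rank except with probability at most $2^{m_2-n_2}$. By averaging, one full-rank $K_2$ works for both decoders. ∎

## Appendix B. Proof of Lemma 4

Choose the 21 partitions independently and uniformly. Consider the incidence graph between blocks and parts, which has at most $2n$ vertices. Any $j\le n/2$ prescribed edges are all present with probability at most $(2L/n)^j$.

For $u\le n/(6L)$, put $j=\lfloor1.05u\rfloor+1$. The probability that some $u$ vertices span at least $j$ edges is at most
$$\binom{2n}{u}\binom{u^2}{j}\Big(\frac{2L}{n}\Big)^j\le\big(C_L\,(u/n)^{0.05}\big)^u ,$$
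where $C_L$ depends only on $L$. For a small $\gamma'>0$, these terms sum to less than one over $u\le\gamma'n$. We may therefore assume that every subgraph on at most $\gamma'n$ vertices has at most 1.05 times as many edges as vertices. Take $\gamma=\gamma'/(L+1)$.

For (G1), suppose $v$ blocks lie in two or more members of $U$. Then $2v\le1.05(v+|U|)$, so $v\le2|U|$.

For (G2), take $s$ blocks or $s$ nodes, each of degree $d\in\{20,L\}$ in $G$. They have at least $(d/1.05-1)s\ge0.9ds$ neighbors. At least $0.8ds$ of these are adjacent to exactly one member. Averaging over the members finishes the proof. ∎

## Appendix C. Proof of Lemma 6

The main step shows that errors do not accumulate from layer to layer.

Let $\mathcal B$ be a set of pairs $(\rho,\beta)$, where $\rho$ is a row index and $\beta$ is a node. Let $\kappa$ be a node or a group. Say that $(\rho,\kappa)$ is *crowded by* $\mathcal B$ if at least $\varepsilon g$ blocks of $\kappa$ lie in nodes $\beta\ne\kappa$ with $(\rho,\beta)\in\mathcal B$.

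**Claim 10.** *For large $\ell$, if $\mathcal B$ is $q$-sparse with $q\le 1$, the pairs crowded by $\mathcal B$ form a $2^{20L}q^{\varepsilon g/84}$-sparse set.*

*Proof.* Suppose a set $\mathcal S$ of $s$ pairs is crowded. At most $20Ls$ pairs $(\rho,\beta)$ share a row and a block with a different pair from $\mathcal S$. Let $U$ consist of those that belong to $\mathcal B$.

A block lies in 21 parts. Summing over rows, at least $\varepsilon gs/21$ blocks therefore lie in two members of $\mathcal S\cup U$. For $s\le\gamma'' n$ with $\gamma''$ small, (G1) bounds this number by $2(s+|U|)$. Hence $|U|\ge\varepsilon gs/84$ once $\varepsilon g\ge84$. A union bound over the at most $2^{20Ls}$ choices of $U$ proves the claim. ∎

We now analyze one pass. The estimates hold for either ordering of the factors.

Call a cell *faulty* if the exceptional event of Lemma 3 occurs there, or if its side information is wrong. **Assume for now that faulty cells are rare.** This holds in the $X$ pass, where the exceptional events are independent and no side information is used.

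**Seeds.** Fix an entry of $B_{a\beta}\Phi_2$. In each of its $T$ observations, the noise is an entry of $B_{ab}+K_1A_{ab}K_2^+$. This is a sum of at most $\ell^6+1$ independent noise bits, so its bias is at least $(1-2p)^{\ell^6+1}$.

The $T$ observations come from distinct cells. By Hoeffding's inequality, the majority errs with probability at most $e^{-L\ell/2}$. There are polynomially many entries in $\ell$, and different pairs $(a,\beta)$ use disjoint cells. Thus wrong seed estimates in Step 1 are very rare.

**Reading a node from decoded cells.** Suppose $\beta$ has $t\in\{1,T\}$ groups. Its repeated code has length $tg\pi_2$ and relative distance at least $1/3$.

Consider the entries of $B_{ab}$ on the positions assigned to $\beta$. Call $(a,\beta)$ *noisy* if some row of these entries has at least a $\frac12-6\varepsilon$ fraction of ones on the support of some nonzero codeword. Hoeffding's inequality bounds the probability by
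$$m_12^{k_2}e^{-\Omega(tg\pi_2)}=e^{-\Omega(tg\ell)}.$$
These events are independent across pairs.

Suppose the pair is not noisy and fewer than $2\varepsilon tg$ host cells are decoded incorrectly. Those cells cover less than a $6\varepsilon$ fraction of the support of any nonzero codeword. The total error then covers less than half of each such support, so nearest-codeword decoding is correct.

**The sweep.** Let $\mathcal B_0$ be the union of three sets:

- the wrong seed estimates from Step 1;
- the noisy non-seed pairs;
- the non-seed pairs with at least $\varepsilon g$ faulty host cells.

The third set is very rare by Lemma 2(b), with $f=g$ and $d=1$. So $\mathcal B_0$ is $q_0$-sparse for some $q_0=\ell^{-\omega(L)}$.

By (5), a non-faulty cell $(a,b)$ is decoded correctly whenever all 20 estimates $\hat B_{a\beta}$ with $\beta\ni b$ are correct. Hence a wrong pair in layer $j+1$ either belongs to $\mathcal B_0$ or has its group crowded by the wrong pairs in layer $j$.

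We show by induction that the wrong pairs in layers $0,\dots,j$, taken together, are $2\sqrt{q_0}$-sparse. This holds for $j=0$. Given it for $j$, Claim 10 gives the crowded pairs the parameter
$$2^{20L}(2\sqrt{q_0})^{\varepsilon g/84}\le q_0$$
for large $\ell$. Taking the union with $\mathcal B_0$ completes the step, by Lemma 2(a). The constant $\gamma$ may shrink at each step, but the number of steps is independent of $n$.

Wrong pairs are therefore very rare. An incorrectly decoded cell is faulty or is adjacent to a wrong pair. Lemma 2(b), with $f=20$ and $d=L$, shows that such cells are rare.

**Side information.** It remains to justify the assumption for the $Z$ pass. The $X$ estimate for a cell can be wrong only in three ways.

1. The cell was decoded incorrectly. Such cells are rare.
2. The non-seed node it hosts was estimated incorrectly. Such cells are rare by Lemma 2(b), with $d=g$.
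3. The second estimate of the seed it hosts is wrong.

In the third case, the seed pair is noisy or has at least $2\varepsilon Tg$ incorrectly decoded hosts. By Lemma 2, these pairs form an $\ell^{-\omega(Tg)}$-sparse set. Each affects $Tg$ cells, so the affected cells are rare.

Faulty cells are thus rare in the $Z$ pass as well, and the preceding analysis applies. ∎

## Appendix D. Proof of Lemma 7

Fix one copy of $\mathrm{HGP}(G,G)$. Its check $(\alpha,b)$ involves the VV qubits $(a,b)$ with $a\in\alpha$ and the CC qubits $(\alpha,\beta)$ with $\beta\ni b$.

After Step 1, the VV error is rare by Lemma 6. By (4), the CC error is $y^0+\Delta$. Here $y^0$ comes from $B_{\rm out,out}$ and has independent entries, each equal to 1 with the same probability $p'\le p$. The matrix $\Delta$ comes from $P_1(B_{\rm in,out}+\hat B_{\rm in,out})$.

An entry $\Delta_{\alpha\beta}$ is nonzero only if $(a,\beta)$ is wrong for some host $a$ of $\alpha$. Lemma 2(b), with $f=gT\le2^L$ and $d=2$, shows that the support of $\Delta$ is very rare.

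### D.1 The two majority rounds

Call a check *polluted* if it touches a VV error or the support of $\Delta$. By Lemma 2, polluted checks are rare.

Put $\mu=(1-2p')^{19}$. Let $\mathcal P$ be the set of CC qubits with at least $\mu L/4$ polluted checks. Lemma 2(b), with $f=L$ and $d=20$, shows that $\mathcal P$ is very rare. It contains the support of $\Delta$.

Define
$$M_{\alpha\beta}=\sum_{b\in\beta}(-1)^{\sum_{\beta'\ni b,\ \beta'\ne\beta}y^0_{\alpha\beta'}},$$
which has mean $\mu L$. If $(\alpha,\beta)\notin\mathcal P$ and $M_{\alpha\beta}>\mu L/2$, the qubit is error-free after the first round.

We bound the probability that $M_{\alpha\beta}\le\mu L/2$ throughout a set $\mathcal S$ of $s\le\gamma''n$ qubits. Let $\nu(\alpha,\beta')$ count the pairs $(\beta,b)$ with $(\alpha,\beta)\in\mathcal S$, $\beta\ne\beta'$ and $b\in\beta\cap\beta'$. Then $\sum\nu=19Ls$ and $\nu\le19L$.

Let $U=\{\nu>1600\}$. Within a row, each block contributes fewer than 400 to $\sum_U\nu$, and it contributes only if it lies in two members of $\mathcal S\cup U$. By (G1),
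$$\sum_U\nu\le800(s+|U|)\le800s+\tfrac12\sum_U\nu .$$
Thus $\sum_U\nu\le1600s$, and consequently $\sum\nu^2=O(Ls)$.

Changing $y^0_{\alpha\beta'}$ changes $\sum_{\mathcal S}M$ by at most $2\nu(\alpha,\beta')$. McDiarmid's inequality gives
$$\Pr\Big[\sum_{\mathcal S}M\le\mu Ls/2\Big]\le\exp\Big(-\frac{\mu^2L^2s^2}{8\sum\nu^2}\Big)=e^{-\Omega(Ls)}.$$
So the set $\mathcal B_1$ of CC errors after the first round is $e^{-\Omega(L)}$-sparse.

A CC qubit is in error after the second round only if at least $L/2$ of its checks touch another error. It then lies in $\mathcal P$, or it is crowded by $\mathcal B_1$, since $L/4\ge\varepsilon g$. By Claim 10, the crowded qubits are $e^{-\Omega(L^2)}$-sparse.

At the start of SSF, the VV error is therefore $q_V$-sparse and the CC error is $q_C$-sparse, where
$$q_V=\ell^{-\omega(1)},\qquad q_C=\ell^{-\omega(L)}.\tag{8}$$

### D.2 Small-Set-Flip

The next claim is the critical-generator argument of [3, 4], with our constants.

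**Claim 11.** *There is $\gamma_1>0$ such that every non-stabilizer error of weight at most $\gamma_1n$ admits a flip in Step 3 of Algorithm 2.*

*Proof.* Replace the error by an equivalent $(x,y)$ that minimizes $|x|/L+|y|/20$. Its weight is at most $L\gamma_1n/20$, so (G2) applies to all the sets below when $\gamma_1$ is small.

If $x=0$, apply (G2) to the support of a nonzero row of $y$. This gives a CC qubit with at least $0.8L$ unsatisfied checks, and we flip it.

Otherwise, apply (G2) to the nonzero rows of $x$. This gives a block $a$ with at least 16 *private* nodes, which contain no other such row. Let $D$ be the set of nodes $\beta$ with $y_{\alpha\beta}=1$ for some private $\alpha$.

If $D$ is empty, any erroneous qubit $(a,b)$ has at least 16 unsatisfied checks out of 20, and we flip it.

If $D$ is nonempty, (G2) gives $\beta\in D$ with at least $0.8L$ *private* blocks, which lie in no other member of $D$. For private $\alpha$ and private $b$, the check $(\alpha,b)$ equals $x_{ab}+y_{\alpha\beta}$.

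Let $F$ consist of the errors on these qubits $(a,b)$ and $(\alpha,\beta)$. It is a nonempty subset of the generator $(a,\beta)$. Suppose it has $uL$ VV qubits and $20v$ CC qubits. Minimality gives $u+v\le1$, since otherwise adding the generator would lower the weighted norm.

Flipping $F$ satisfies at least $20L\,[u(0.8-v)+v(0.8-u)]$ checks. It toggles at most $20L\cdot0.2(u+v)$ others. Since $2uv\le(u+v)/2$, the syndrome weight falls by at least
$$20L\,[0.6(u+v)-2uv]\ge2L(u+v)\ge2|F|. \qquad ∎$$

We finish with a weighted form of the percolation argument of [4]. Join two qubits if they share a check or a generator. This graph has degree at most $d=4L^2$.

Consider the union of the error at the start of SSF and all sets that SSF flips. Let $\Gamma$ be a connected component of this union, containing $v$ initial VV errors and $u$ initial CC errors. Different components share no checks, and each flip lies in one component. The initial syndrome on $\Gamma$ has weight at most $20v+Lu$. The flips in $\Gamma$ have total size at most half of this, so
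$$|\Gamma|\le11v+Lu.\tag{9}$$

Put $t=\lfloor\gamma_2n\rfloor$, with $\gamma_2\le\gamma_1$ small enough that (8) applies to sets of size $(d+1)t$.

Suppose every component has fewer than $t$ qubits. Then the final error on each component is a stabilizer. Otherwise Claim 11 would give a flip for that component's syndrome. The same flip would be allowed for the full syndrome, because additional unsatisfied checks can only increase its gain. This contradicts termination.

Suppose instead that some component has at least $t$ qubits. Partition a spanning tree of it into connected pieces of sizes between $t$ and $(d+1)t$. To do so, repeatedly cut off a minimal rooted subtree with at least $t$ vertices, and join the remainder to the last piece.

By (9), some piece, of size $s$, contains at least $s/22$ initial VV errors or at least $s/(2L)$ initial CC errors. There are at most $N(ed)^s$ connected sets of size $s$, and each has $2^s$ subsets. The probability of this case is at most
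$$N\sum_{s=t}^{(d+1)t}(2ed)^s\Big(q_V^{s/22}+q_C^{s/(2L)}\Big).$$
By (8), both $q_V^{1/22}$ and $q_C^{1/(2L)}$ are $\ell^{-\omega(1)}$, while $d$ is polynomial in $\ell$. For large fixed $\ell$, the bound is $O(N2^{-t})=e^{-\Omega(n)}$. A union bound over the copies of $\mathrm{HGP}(G,G)$ proves the lemma. ∎

## Appendix E. Proof of Lemma 5

The map $B\mapsto Q_1BQ_2$ is its own inverse and can be computed in time $O(N)$. It sends the stabilizer $(MH_2,H_1M)$ to $(MQ_2H_2^\circ,\,H_1^\circ MQ_2)$. We may therefore work in $\mathrm{HGP}(H_1^\circ,H_2^\circ)$.

Let $(x^*,y^*)$ be equivalent to $(x,y)$, and put
$$D=S^\circ_{\rm out}+G_1x^*E_2+y^*G_2E_2 .$$
Then $DJ_2=\sigma+\sigma=0$, so $D=DK_2^+K_2$ by (3). Define
$$A^*=J_1x^*E_2+K_1^+S^\circ_{\rm in},\qquad B^*=\begin{pmatrix}0&0\\DK_2^+&y^*\end{pmatrix}.$$
All the maps involved are sparse, so this takes time $O(N)$. By (3), the pair has syndrome $S^\circ$ and outer error $(x^*,y^*)$.

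Let $(A',B')$ be its difference from the true error. This difference has zero syndrome, and its outer error is a stabilizer $(MG_2,G_1M)$. We reduce it to zero by adding three stabilizers of the form $(M'H_2^\circ,H_1^\circ M')$.

1. Take $M'=(0\;\;J_1M)$. This makes the outer error zero.
2. Take $M'=K_1^+B'_{{\rm in},\cdot}$. This clears the inner rows of $B'$ and preserves the outer error. Now $K_1A'=0$ and $E_1A'J_2=0$. By (3), $A'J_2=0$, and hence $A'=A'K_2^+K_2$.
3. Take $M'=(A'K_2^+\;\;0)$. This clears $A'$ and changes $B'$ only in $B'_{\rm out,in}$.

Only $B'_{\rm out,in}$ remains, and the zero syndrome gives $B'_{\rm out,in}K_2=0$. Since $K_2$ has full row rank, $B'_{\rm out,in}=0$. The difference was therefore a stabilizer. ∎
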